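\documentclass[onecolumn,pra,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Identifying an untouchable environment in a single run and in nearly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite environment $E$ that can be neither measured nor controlled can still be identified through a probe $S$ coupled to it. The known procedure for arbitrary couplings relies on resets, postselection and exact tomography, and has no finite cost. We determine how much time the task takes. Let the Hamiltonian be arbitrary, of norm at most one, and let the dimension of $E$ be fixed. The evolution time needed to obtain a model that predicts every adaptive experiment of duration $T$, to root-mean-square Bures error $\epsilon$, is $T^2/\epsilon^2$ up to logarithmic factors. This time is attained in a single run from an unknown mixed state, without resets or postselection. It cannot be reduced by free resets or by a quantum computer attached to the probe, even when $E$ is one qubit. In particular, the Grover speedup for detecting a classical field of unknown frequency does not extend to a two-level system of unknown frequency.
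\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Many quantum devices consist of a small system $S$, which can be controlled and measured, and an environment $E$, which is reached only through its coupling to $S$. Once the joint Hamiltonian is known, $S$ can serve as an interface through which $E$ is used as a memory or a processor \cite{LLS}. Owari, Maruyama, Takui and Kato \cite{OMTK} showed that this knowledge can in principle be acquired for any finite-dimensional $E$. They swap halves of entangled pairs into $S$ and filter the ancillas until these are maximally entangled with $SE$. They then reconstruct a Hamiltonian that reproduces all observable dynamics. Their procedure needs a way to reset $E$, filters whose success probability has no lower bound, and exact tomography. They left the analysis of errors open.

In this paper we remove all three requirements and find the cost of identification. At fixed dimension, our upper and lower bounds agree up to logarithms in both the prediction horizon and the accuracy.

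The later results we know of address restricted cases or other questions. The algebraic structure seen by a probe is described in Ref.~\cite{KOM}. Probe methods for spin systems assume a known interaction structure \cite{SC}, together with thermal states \cite{CCH} or coherent control of the unmeasured spins \cite{Liu}. Ryb\'ar and Ziman \cite{RZ} estimate a unitary memory channel without resets, from its asymptotic statistics, and work out the case of a qubit with a qubit memory. Finite-sample guarantees for general hidden quantum memories use independent repetitions and depend on a conditioning parameter of the process \cite{Fanizza,Lumbreras}, or concern the average error on the experiments actually performed \cite{Wang}. Our guarantee has no conditioning parameter and holds for all experiments simultaneously.

If $E$ could be measured, Heisenberg-limited estimation \cite{HKOT} would determine the evolution to accuracy $\epsilon/T$ per unit time in a time of order $T/\epsilon$. A classical field of strength $g$ and unknown frequency in a fixed band is harder to find. Allen et al.\ \cite{Allen} showed that a quantum computer finds it in time $g^{-3/2}$, up to logarithms, and that this is optimal. Such speedups are known to fail for noisy oracles \cite{RS}, and for forward-only access to unitaries or Hamiltonians of large dimension \cite{TW,ELZ,ACCGL}. We show that one noiseless hidden qubit is enough to remove them.

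A simple example explains the rate. Let $S$ and $E$ be qubits, with $E$ initially in $\ket0$, and let
\begin{equation}\label{example}
H=\omega\,I\otimes\ket1\bra1+g\,Z\otimes X .
\end{equation}
An experimenter who knows $\omega$ can drive $S$ resonantly and excite $E$ with amplitude of order $gT$. A useful model must therefore resolve couplings $g\sim\epsilon/T$. An experimenter who does not know $\omega$ can randomise $S$ at unit rate, which covers all frequencies and excites $E$ at a rate of order $g^2$. This suggests the time $1/g^2\sim T^2/\epsilon^2$. We prove that no protocol does better on this example, and that no environment of a given dimension is much harder.

Section \ref{sec:main} outlines the results and Sec.~\ref{sec:prelim} defines the problem. In Sec.~\ref{sec:block} we show that one fixed experiment bounds all others. Section \ref{sec:tomo} explains how to measure its output, and Sec.~\ref{sec:protocol} presents the identification protocol. The lower bound is proved in Sec.~\ref{sec:lower}, and Sec.~\ref{sec:conclusion} concludes.

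\section{Main results}\label{sec:main}

We make the following assumptions.
\begin{itemize}
\item[(i)] $S$ has dimension $d_S\ge2$, and $E$ has dimension at most a known $d\ge2$.
\item[(ii)] $SE$ evolves under an unknown time-independent Hamiltonian with $\|H\|\le1$. This fixes the unit of time.
\item[(iii)] Any operation can be applied instantaneously to $S$ and to ancillas $A$, which do not interact with $E$.
\end{itemize}
Apart from the two known bounds, these assumptions are also made in Ref.~\cite{OMTK}. We assume nothing about locality, spectral gaps, controllability or relaxation.

\subsection{The time needed for identification}

We consider two tasks. In the \emph{reset task}, which is that of Ref.~\cite{OMTK}, $SE$ can be returned to a fixed unknown pure state, and we want a model of the experiments that start from it. In the \emph{single-run task} there is no reset and the initial state is arbitrary. We want a model of the experiments that start when the protocol ends.

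Let $N(T,\epsilon)$ be the least evolution time that suffices to predict all experiments of duration $T$ with root-mean-square error $\epsilon$. For both tasks, Theorems \ref{thm:upper} and \ref{thm:lower} give
\begin{equation}\label{mainbound}
10^{-5}(d-1)\frac{T^2}{\epsilon^2}\;\le\;N(T,\epsilon)\;\le\;
c_0\,d_S^3d^5\,\frac{T^2}{\epsilon^2}\,\ln^4\!\frac{d_SdT}{\epsilon},
\end{equation}
where $c_0$ is an absolute constant. The upper bound holds for all integers $T\ge1$ and all $0<\epsilon<1$. The lower bound holds for $T\ge120d$ and $\epsilon\le1/20$. Thus at fixed dimension the ability to reset $E$ saves at most logarithmic factors.

If no bound on the dimension is known, the protocol can be run with $d=2+\lceil\ln(T/\epsilon)\rceil$. For each fixed environment the guarantee then holds once $T/\epsilon$ is large enough, and the time is still $T^2/\epsilon^2$ up to logarithms.

\subsection{Probing without filtering}

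We keep the swaps of Ref.~\cite{OMTK} and omit the filters. The swaps alone need not produce maximal entanglement, because a weakly coupled part of $E$ may stay almost empty for a very long time. We use a different property. A controlled experiment of duration $T$ cannot see much more than uncontrolled swapping sees in a time of order $d_Sd^2T^2$, up to logarithms (Theorem \ref{thm:block}). The reason is that a certain determinant increases during the swapping and has a bounded range. At some moment it is almost constant, and from then on control gives only a small advantage per unit time.

The protocol repeats this swapping experiment in blocks. It measures each block in a way adapted to its current prediction, and updates a list of candidate models.

\subsection{Control of $E$ through $S$}

The output is a Hamiltonian and a state, so it can be used to design controls. Suppose that its error, defined in Sec.~\ref{sec:prelim}, is $\Delta$. Then every outcome probability of every experiment of duration $T$ is predicted to within $\Delta$. A control sequence that maximises a success probability in the model is therefore within $2\Delta$ of the true optimum. This covers storing or processing quantum data in $E$, including data entangled with a reference. In the single-run task it applies to the very environment on which the learning was done.

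\section{Preliminaries and the distance between models}\label{sec:prelim}

\subsection{Bures distance}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms, and omit identity factors. For positive semidefinite matrices and for nonnegative vectors, let
\[
B(X,Y)^2=\Tr X+\Tr Y-2\|\sqrt X\sqrt Y\|_1,\qquad
h(p,q)=\sum_i(\sqrt{p_i}-\sqrt{q_i})^2 .
\]
We use the following standard facts \cite{Watrous,FC}.
\begin{itemize}
\item[(B1)] $B$ is a metric, and $B(X,Y)$ is the minimum of $\|a-b\|_2$ over $aa^\dagger=X$, $bb^\dagger=Y$. If $X$ and $Y$ have purifications $\phi$ and $\phi'$ with purifying systems $E$ and $E'$, then $B^2$ is the minimum of $2-2\,\mathrm{Re}\bra{\phi'}J\ket\phi$ over contractions $J:E\to E'$ (Uhlmann's theorem).
\item[(B2)] $B$ does not increase under channels, and $B^2$ is jointly convex. For states, $\frac12\|X-Y\|_1\le B\le\sqrt2$.
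\item[(B3)] For diagonal matrices, $B^2=h$. In general there is an orthonormal basis in which the diagonals $x,y$ of $X,Y$ satisfy $B(X,Y)^2=h(x,y)$.
\end{itemize}
The relative entropy of two probability distributions is at least their $h$.

\subsection{Problem setting}

A smaller environment can be embedded in $\mathbb C^d$, so we take $E=\mathbb C^d$. A \emph{model} is a pair $M=(\rho,H)$, where $\rho$ is a state of $SE$ and $\|H\|\le1$. It is \emph{pure}, and written $(\psi,H)$, if $\rho=\ket\psi\bra\psi$.

An \emph{experiment of duration $T$} prepares a finite ancilla $A$ and applies finitely many channels to $SA$ at times in $[0,T]$. Its output is the final state of $SA$. Measurements and feedback are included, with the records kept in $A$.

\begin{Definition}
$\Delta_T(M,M')$ is the supremum, over experiments of duration $T$, of the Bures distance between the outputs under $M$ and $M'$.
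\end{Definition}

This is a continuous-time form of the fidelity of strategies \cite{GRS}. Two models are equivalent in the sense of Ref.~\cite{OMTK} exactly when $\Delta_T=0$ for all $T$. By (B2) it suffices to take the supremum over \emph{unitary experiments}. In these, $A$ starts in a pure state and the evolution $W$ is a product of factors $e^{-iH\tau}$ and unitaries on $SA$. The distance $\Delta_T$ obeys the triangle inequality, and replacing the factors one at a time gives
\begin{equation}\label{hybrid}
\Delta_T\big((\psi,H),(\psi',H')\big)\le\|\psi-\psi'\|+T\|H-H'\| .
\end{equation}

A \emph{protocol} is a finite decision tree. Each node is an instrument on $S$ and a finite ancilla, a waiting period, or a reset if resets are allowed. The \emph{record} $x$ is the leaf that is reached, and it determines an output model $\hat M(x)$. The \emph{time} of the protocol is the largest total waiting time along a branch.

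\begin{Definition}
In the reset task the target is the initial pure model. In the single-run task it is $(\rho(x),H)$, where $\rho(x)$ is the final state of $SE$ conditioned on the record. The risk of a protocol is $\Ex\,\Delta_T(\hat M,\mathrm{target})^2$. The quantity $N(T,\epsilon)$ is the infimum of the times of protocols whose risk is at most $\epsilon^2$ for every Hamiltonian and initial state.
\end{Definition}

\section{One experiment that bounds all others}\label{sec:block}

\subsection{The probing block}

Fix an integer $T\ge1$ and $0<\mu<1$. Put
\[
n=2d,\qquad \chi=1+n/\mu,\qquad \Gamma=e^{16}n\sqrt{d_S}\,\chi ,
\]
and let $m$ be the least positive integer with $2^m\ge18mT\Gamma$. Thus $m=O(\ln(d_SdT/\mu))$. Define
\begin{equation}\label{params}
L_0=\big\lceil56^2d_Sn^2m^2T^2\ln\chi\big\rceil,\qquad L=L_0+T,
\end{equation}
and, for $1\le j\le m$, the nodes $u_j=\frac12(1-\cos\theta_j)$ with $\theta_j=(j-\frac12)\pi/m$.

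A \emph{round} lasts one unit of time. It uses two fresh maximally entangled pairs of dimension $d_S$, and a control register in the state
\[
\frac1{\sqrt2}\ket0+\frac1{\sqrt{2m}}\sum_{j=1}^m\ket j .
\]
At the start of the round, $S$ is swapped with half of the first pair. At time $1-u_j$ it is swapped with half of the second pair, controlled on the register being in $\ket j$. This second swap is what allows us to treat experiments with pulses at arbitrary times.

A \emph{block} consists of $L$ rounds, after which $S$ is swapped with a register in the state $\ket0$. Let $\sigma(M)$ be the final joint state of all the ancillas, including the control registers. For a pure model it is purified by $E$, so its rank is at most $d$.

\begin{Theorem}\label{thm:block}
Any two pure models satisfy
\begin{equation}\label{blockineq}
\Delta_T(M,M')^2\le e\,\big[B(\sigma(M),\sigma(M'))^2+4d\mu\big].
\end{equation}
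\end{Theorem}

We prepare the proof with two lemmas. They concern an arbitrary Hamiltonian $H$ with $\|H\|\le1$ on $S\otimes F$, where $\dim F=n$. For an operator $X$ on $F$, define
\begin{equation}\label{Phi}
\cE_u(X)=\frac1{d_S}\Tr_S\big[e^{iHu}(I_S\otimes X)e^{-iHu}\big],\qquad
\Phi=\frac12\cE_1+\frac1{2m}\sum_{j=1}^m\cE_{1-u_j}\circ\cE_{u_j}.
\end{equation}
These maps are completely positive, unital and trace preserving. Each swap leaves $S$ maximally mixed and uncorrelated with $F$. Hence $\Phi$ is the action of one round on observables of $F$, in the Heisenberg picture. We extend the maps to $F\otimes R$, where $R$ is an idle system of dimension $n$.

\subsection{Bounding the advantage of control}

\begin{Lemma}\label{lem:step}
Let $C$ be positive definite on $F\otimes R$, with $\|C\|\,\|C^{-1}\|\le\chi$. Suppose that
\begin{equation}\label{kappa}
\kappa:=\ln\det\Phi(C)-\ln\det C\le\frac1{56^2d_Sm^2T^2}.
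\end{equation}
Then every unitary experiment $W$ of duration one satisfies $W^\dagger CW\le e^{1/T}\Phi(C)$ on $ASFR$.
\end{Lemma}

{\bf (Proof)}
Let $f(x)=x-1-\ln x\ge0$. For positive definite $X$ and $Y$, let $D(X\|Y)=\sum_if(x_i)$, where the $x_i$ are the eigenvalues of $Y^{-1}X$. If $\bar X=\sum_jp_jX_j$ is a convex combination, then
\begin{align}
\sum_jp_jD(X_j\|\bar X)&=\ln\det\bar X-\sum_jp_j\ln\det X_j,\label{D1}\\
D\big(e^{iHu}(I_S\otimes X)e^{-iHu}\,\big\|\,I_S\otimes\cE_u(X)\big)&=d_S\big[\ln\det\cE_u(X)-\ln\det X\big].\label{D2}
\end{align}
In both identities the sum of the terms $x_i-1$ vanishes. Equation (\ref{D2}) shows that $\cE_u$ does not decrease determinants. Put $\kappa_j=\ln\det\cE_{u_j}(C)-\ln\det C\ge0$. Applying Eq.~(\ref{D1}) to the mixture in Eq.~(\ref{Phi}) gives
\begin{equation}\label{split}
\frac12D\big(\cE_1(C)\|\Phi(C)\big)+\frac1{2m}\sum_j\kappa_j\le\kappa .
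\end{equation}
Since $f(x)\ge\frac12(\ln x)^2$ for $x\ge1$, the first term yields
\begin{equation}\label{endpoint}
\cE_1(C)\le e^{2\sqrt\kappa}\,\Phi(C).
\end{equation}

It remains to compare $W^\dagger CW$ with $\cE_1(C)$. Put $q_u=I_S\otimes\cE_u(C)$ and $Y_u=e^{iHu}(I_S\otimes C^{1/2})$. Define the Hermitian matrix $G(u)$ by
\begin{equation}\label{G}
q_u=Y_u\,[I+G(u)]\,Y_u^\dagger ,
\end{equation}
so that $G(0)=0$. By Eq.~(\ref{D2}), the eigenvalues of $G(u_j)$ are $1/x_i-1$, where
\[
\sum_if(x_i)=d_S\kappa_j\le2d_Sm\kappa<1/6 .
\]
As $f(1/2)>1/6$, all $x_i$ exceed $1/2$. In this range $(1/x-1)^2\le8f(x)$, so Eq.~(\ref{split}) gives
\begin{equation}\label{nodes}
\frac1m\sum_j\|G(u_j)\|_2^2\le16d_S\kappa .
\end{equation}

We now pass from the values of $G$ at the nodes to its derivative. The function
\[
I+G(z)=C^{-1/2}e^{-iHz}q_ze^{iHz}C^{-1/2}
\]
is entire, with operator norm at most $\chi e^{4|z|}$. By Cauchy's estimate on $|z|=4$, the $k$th Taylor coefficient of $G$ has Hilbert--Schmidt norm at most $\Gamma4^{-k}$. Let $\hat G$ be the Taylor polynomial of degree $m-1$. On $[0,1]$, both $\|G-\hat G\|_2$ and $\|G'-\hat G'\|_2$ are at most
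\[
\Gamma\sum_{k\ge m}k4^{-k}\le\Gamma2^{-m}=:\zeta\le\frac1{18mT}.
\]
Expand $\hat G(\frac12(1-\cos\theta))=\sum_{k<m}G_k\cos k\theta$. Discrete orthogonality of these cosines at the points $\theta_j$ gives
\[
\frac1m\sum_j\|\hat G(u_j)\|_2^2=\|G_0\|_2^2+\frac12\sum_{k\ge1}\|G_k\|_2^2 .
\]
The Cauchy--Schwarz inequality and Eq.~(\ref{nodes}) therefore give
\[
\int_0^1\|\hat G'\|_2\,du=\int_0^\pi\Big\|\sum_kkG_k\sin k\theta\Big\|_2d\theta
\le\pi m\big(4\sqrt{d_S\kappa}+\zeta\big).
\]
Thus $\Lambda:=\int_0^1\|G'\|\,du$ satisfies
\begin{equation}\label{Lambda}
2\Lambda+2\sqrt\kappa\le28m\sqrt{d_S\kappa}+9m\zeta\le1/T .
\end{equation}
In particular $\|G(u)\|\le\Lambda\le1/2$ on $[0,1]$, so $Y_uY_u^\dagger\le2q_u$.

Finally, let any vector $\phi(\tau)$ of $ASFR$ evolve under the experiment, and put $y(\tau)=\bra{\phi(\tau)}q_{1-\tau}\ket{\phi(\tau)}$. The pulses act on $SA$ and commute with $q_u$, so they do not change $y$. Equation (\ref{G}) gives $dq_u/du=i[H,q_u]+Y_uG'(u)Y_u^\dagger$. Between pulses, with $u=1-\tau$, we obtain
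\[
\dot y=-\bra\phi Y_uG'(u)Y_u^\dagger\ket\phi\le2\|G'(u)\|\,y .
\]
Hence $y(1)\le e^{2\Lambda}y(0)$, which means $W^\dagger CW\le e^{2\Lambda}\cE_1(C)$. Equations (\ref{endpoint}) and (\ref{Lambda}) complete the proof. \hfill$\blacksquare$

\medskip
The next lemma shows that condition (\ref{kappa}) must hold at some time. Its use of a log-determinant resembles the elliptical potential argument for linear bandits \cite{APS}.

\begin{Lemma}\label{lem:harnack}
For $Q\ge0$ on $F$, let $\Theta_t(Q)=\Phi^t(Q)+\mu(\Tr Q)I$. Every unitary experiment $W$ of duration $T$ satisfies
\[
W^\dagger\,\Theta_{L_0}(Q)\,W\le e\,\Theta_L(Q).
\]
\end{Lemma}

{\bf (Proof)}
Let $\Xi=\sum_{i,j}\ket{ii}\bra{jj}$ on $F\otimes R$, and let $C_t=\Phi^t(\Xi)+\mu I$. Unitality gives $C_{t+1}=\Phi(C_t)$ and $\mu I\le C_t\le(n+\mu)I$. The total increase of $\ln\det C_t$ is therefore at most $n^2\ln\chi$. By Eq.~(\ref{params}), some $t_0<L_0$ satisfies condition (\ref{kappa}) with $C=C_{t_0}$.

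Let $V$ be a unitary experiment of duration one. Lemma \ref{lem:step} gives $V^\dagger C_{t_0}V\le e^{1/T}C_{t_0+1}$. Let $\bar Q$ be the complex conjugate of $Q$, acting on $R$. The positive map $X\mapsto\Tr_R[\bar Q^{1/2}X\bar Q^{1/2}]$ sends $C_t$ to $\Theta_t(Q)$ and commutes with conjugation by $V$. Hence
\[
V^\dagger\Theta_t(Q)V\le e^{1/T}\Theta_{t+1}(Q)
\]
holds for $t=t_0$ and all $Q\ge0$. Since $\Phi$ preserves the trace, replacing $Q$ by $\Phi^{t-t_0}(Q)$ extends it to all $t\ge t_0$. Now write $W$ as a product of $T$ experiments of duration one, and apply the inequality for $t=L_0,\dots,L-1$. \hfill$\blacksquare$

\medskip
To compare two models we evolve them side by side, as is done for quantum Markov chains \cite{GK}.

{\bf (Proof of Theorem \ref{thm:block})}
Let $M=(\psi,H)$ and $M'=(\psi',H')$, with environments $E$ and $E'$. Take $F=E\oplus E'$, the Hamiltonian $H\oplus H'$, and the vector $\Psi=\psi\oplus\psi'$. Any unitary experiment maps $\Psi$ to $\phi\oplus\phi'$, where $\phi$ and $\phi'$ are the final vectors under the two models. For $J:E\to E'$, let
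\[
Q_J=\begin{pmatrix}I&-J^\dagger\\-J&I\end{pmatrix}.
\]
This matrix is positive exactly when $\|J\|\le1$. Its expectation in $\phi\oplus\phi'$ is $2-2\,\mathrm{Re}\bra{\phi'}J\ket\phi$. By (B1), the minimum of this expectation over contractions is the squared Bures distance between the two outputs.

Choose $J$ to attain the minimum for the probing block. Then
\[
\bra\Psi\Phi^L(Q_J)\ket\Psi=B(\sigma(M),\sigma(M'))^2 .
\]
The map $\Phi$ acts separately on the four blocks of a matrix on $E\oplus E'$, and it is positive and unital. Hence $\Phi^{L_0}(Q_J)=Q_{J'}$ for some contraction $J'$. For any unitary experiment $W$ of duration $T$, the squared Bures distance between the outputs is therefore at most $\bra\Psi W^\dagger\Theta_{L_0}(Q_J)W\ket\Psi$. By Lemma \ref{lem:harnack}, this is at most $e\bra\Psi\Theta_L(Q_J)\ket\Psi$. Since $\Tr Q_J=2d$ and $\|\Psi\|^2=2$, Eq.~(\ref{blockineq}) follows. \hfill$\blacksquare$

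\section{Tomography of a block}\label{sec:tomo}

The output of a block lives in a very large space, and we obtain it only once. We need a measurement that retains the Bures distance with a loss that depends only on the rank. The construction below combines two known ideas: measurements on pairs of eigenvectors \cite{FO}, and random measurements on states of low rank \cite{Sen,AE}.

\begin{Lemma}\label{lem:measure}
Let $\bar\sigma$ be a state on a space of finite dimension greater than $2r$. There is a measurement with finitely many elements, all of rank one, such that every state $\sigma$ of rank at most $r$ satisfies
\[
B(\sigma,\bar\sigma)^2\le2600\,r\,h(p,\bar p).
\]
Here $p$ and $\bar p$ are the outcome distributions for $\sigma$ and $\bar\sigma$.
\end{Lemma}

{\bf (Proof)}
Work in an eigenbasis of $\bar\sigma$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Let $P$ project on the first $2r$ basis vectors, and let $k$ be the number of the remaining ones. Perform one of the following measurements, each with probability $1/3$.
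\begin{enumerate}
\item The elements are the projectors $\ket i\bra i$.
\item The elements are $\frac1{4(2r-1)}(\ket i+w\ket j)(\bra i+\bar w\bra j)$ for $i<j\le2r$ and $w^4=1$, together with $\ket i\bra i$ for $i>2r$.
\item The elements are $4^{-k}\ket w\bra w$ for all vectors $\ket w=\sum_{i>2r}w_i\ket i$ with $w_i^4=1$, together with $\ket i\bra i$ for $i\le2r$.
\end{enumerate}
If $h_1,h_2,h_3$ are the values of $h$ for these measurements, then $h(p,\bar p)=(h_1+h_2+h_3)/3$. Put
\[
a_i=\sigma_{ii},\qquad a=\sum_{i>2r}a_i,\qquad\lambda=\sum_{i>2r}\lambda_i,\qquad b=B(P\sigma P,P\bar\sigma P).
\]
By (B1), $B(\sigma,P\sigma P)\le\sqrt a$ and $B(\bar\sigma,P\bar\sigma P)\le\sqrt\lambda$. Also $\sqrt\lambda\le\sqrt a+\sqrt{h_1}$. Hence
\begin{equation}\label{tri}
B(\sigma,\bar\sigma)\le2\sqrt a+b+\sqrt{h_1}.
\end{equation}

We first bound $b$. Indices with $a_i=0$ label zero rows of $\sigma$ and can be omitted from the following comparison. Let $X=P\sigma P$, and let $Y$ be its diagonal part. In the basis given by (B3),
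\[
B(X,Y)^2\le\sum_l\frac{(x_l-y_l)^2}{y_l}=2\Tr[O(X-Y)]-\Tr[O^2Y],
\]
where $O$ is diagonal in that basis with entries $(x_l-y_l)/y_l$. Maximising the right side over Hermitian $O$, entry by entry in the original basis, gives
\begin{equation}\label{chi}
B(X,Y)^2\le4\sum_{i<j\le2r}\frac{|\sigma_{ij}|^2}{a_i+a_j}.
\end{equation}
In the second measurement, fix $i<j$ and let $p_w$ be the probabilities for $\sigma$. The probabilities for $\bar\sigma$ do not depend on $w$. So the outcomes $w$ and $-w$ contribute to $h_2$ at least
\[
\frac12(\sqrt{p_w}-\sqrt{p_{-w}})^2\ge\frac{(p_w-p_{-w})^2}{4(p_w+p_{-w})}
=\frac{[\mathrm{Re}(w\sigma_{ij})]^2}{2(2r-1)(a_i+a_j)} .
\]
Summing these contributions and using Eq.~(\ref{chi}) gives $B(X,Y)^2\le16rh_2$. Since $B(Y,P\bar\sigma P)^2\le h_1$, we have
\begin{equation}\label{b}
b^2\le32rh_2+2h_1 .
\end{equation}
Moreover, $X$ has rank at most $r$. Fact (B1) and the Eckart--Young theorem on low-rank approximation then give
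\begin{equation}\label{EY}
b^2\ge\lambda_{r+1}+\dots+\lambda_{2r}\ge r\lambda_{2r+1}.
\end{equation}

We next bound $a$. Let $U$ be the off-diagonal part of $(I-P)\sigma(I-P)$, and put $v=\|U\|_2^2$. Then $\|U\|\le a$. For uniformly random $w$, put $y=\bra w\sigma\ket w=a+\bra wU\ket w$. Averaging over the phases gives
\[
\Ex y=a,\qquad\Ex(y-a)^2=v,\qquad\Ex(y-a)^3=2\Tr U^3\le2av .
\]
In the third moment, only triples of index pairs that form a directed triangle survive. The quantity $\bra w\bar\sigma\ket w=\lambda$ is constant, so $h_3\ge\mathrm{Var}\sqrt y$. If $v>0$ and $y'$ is an independent copy of $y$, the Cauchy--Schwarz inequality gives
\[
h_3\ge\frac14\Ex\frac{(y-y')^2}{y+y'}
\ge\frac{[\Ex(y-y')^2]^2}{4\,\Ex[(y-y')^2(y+y')]}
=\frac{v^2}{4av+4\Tr U^3}\ge\frac v{8a}.
\]
Thus $v\le8ah_3$ in all cases. For $i>2r$ we also have $a_i\le2\lambda_{2r+1}+2h_1$. The rank bound now gives
\[
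\frac{a^2}r\le\|(I-P)\sigma(I-P)\|_2^2\le a(2\lambda_{2r+1}+2h_1)+8ah_3 .
\]
By Eq.~(\ref{EY}), $a\le2b^2+2rh_1+8rh_3$. Inserting this and Eq.~(\ref{b}) into Eq.~(\ref{tri}) yields
\[
B(\sigma,\bar\sigma)^2\le3(4a+b^2+h_1)\le864\,r(h_1+h_2+h_3),
\]
which proves the lemma. \hfill$\blacksquare$

\section{A protocol for identification without reset}\label{sec:protocol}

Let $\cN$ be a finite set of pure models such that every pure model $(\psi,H)$ has a neighbour $(\psi',H')\in\cN$ with $\|\psi-\psi'\|\le\eta$ and $\|H-H'\|\le\eta$. The usual volume bound allows us to take
\[
\ln|\cN|\le2(d_Sd)^2\ln(3/\eta).
\]
We use blocks with $\mu=\epsilon^2/(100d)$, and put $K=\lceil2.5\times10^5\,d\ln|\cN|/\epsilon^2\rceil$. The value of $\eta$ is fixed in the proof below. The protocol keeps a weight $\pi_\nu$ and a current pure model $M_\nu$ for each $\nu\in\cN$.

\begin{description}
\item[Step 0.] Set $\pi_\nu=1/|\cN|$, $M_\nu=\nu$ and $k=1$. Draw $k_*$ uniformly from $\{1,\dots,K\}$.
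\item[Step 1.] Compute the prediction $\bar\sigma=\sum_\nu\pi_\nu\sigma(M_\nu)$.
\item[Step 2.] If $k=k_*$, stop. Output a model $M_\nu$ of positive weight that minimises $B(\sigma(M_\nu),\bar\sigma)$.
\item[Step 3.] Run one block. Apply to its ancillas the measurement of Lemma \ref{lem:measure} for $\bar\sigma$ and $r=d$.
\item[Step 4.] Update the weights by Bayes' rule. In the single-run task, replace the state in each $M_\nu$ by its conditional state given the outcome. In the reset task, reset $SE$ and leave the $M_\nu$ unchanged. Increase $k$ by one and return to Step 1.
\end{description}

The conditional states are pure because the measurement elements have rank one. If an outcome is impossible under all remaining candidates, the protocol stops and outputs an arbitrary model. No run is discarded.

\begin{Theorem}\label{thm:upper}
Let $T\ge1$ be an integer, let $0<\epsilon<1$, and put $\ell=\ln(d_SdT/\epsilon)$. For either task, the protocol has risk at most $\epsilon^2$ and time $O(d_S^3d^5T^2\ell^4/\epsilon^2)$.
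\end{Theorem}

{\bf (Proof)}
Suppose first that the true initial model is some $\nu\in\cN$. We use the standard bound for Bayesian mixtures \cite{YB}. Imagine running all $K$ blocks, which is possible because the measurements do not depend on $k_*$. Let $p_\nu$ be the distribution of the $K$ outcomes, and let $\bar p=|\cN|^{-1}\sum_{\nu'}p_{\nu'}$. Since $\bar p\ge p_\nu/|\cN|$, the relative entropy of $p_\nu$ with respect to $\bar p$ is at most $\ln|\cN|$.

Given the earlier outcomes, the next outcome under $p_\nu$ is distributed as in a measurement of $\sigma(M_\nu)$. Under $\bar p$ it is distributed as in the same measurement of $\bar\sigma$. The chain rule for relative entropy and Lemma \ref{lem:measure} therefore show that, at the random step $k_*$,
\[
\Ex\,B(\sigma(M_\nu),\bar\sigma)^2\le2600\,d\,\frac{\ln|\cN|}K .
\]
The true candidate has positive weight almost surely, and $M_\nu$ is the target. The choice in Step 2 gives $B(\sigma(\hat M),\sigma(M_\nu))\le2B(\sigma(M_\nu),\bar\sigma)$. By Theorem \ref{thm:block}, the risk $R_\nu$ satisfies
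\begin{equation}\label{netrisk}
R_\nu\le e\Big[10400\,d\,\frac{\ln|\cN|}K+4d\mu\Big]\le\frac{\epsilon^2}4 .
\end{equation}

Now let the true initial model $M^*$ be any pure model, with risk $R^*$, and let $\nu$ be its neighbour in $\cN$. Purify the protocol by keeping all records coherently. As in Eq.~(\ref{hybrid}), the final vectors under $M^*$ and $\nu$ differ by at most $\xi:=\eta K(L+1)$.

In the single-run task, let $v^*(x)$ and $v(x)$ be the unnormalised conditional vectors of $SE$ for the record $x$. Their squared norms are the probabilities of $x$, and $\sum_x\|v^*(x)-v(x)\|^2\le\xi^2$. When both are nonzero, their normalised versions differ by at most $2\|v^*-v\|/\|v^*\|$. Let $M^*(x)$ and $M_\nu(x)$ be the two targets. The triangle inequality, Eq.~(\ref{hybrid}) and $\Delta_T\le\sqrt2$ give
\[
\|v^*\|\,\Delta_T(\hat M,M^*(x))\le\|v\|\,\Delta_T(\hat M,M_\nu(x))+(2+\sqrt2)\|v^*-v\|+T\eta\|v^*\| .
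\]
If $v=0$, this holds with the first term on the right omitted. Taking the Euclidean norm over $x$ gives $\sqrt{R^*}\le\sqrt{R_\nu}+5\xi$.

In the reset task, the two distributions of records have $h\le\xi^2$ by (B2), and the two targets are within $(T+1)\eta\le\xi$ of each other. Hence $\sqrt{R^*}\le\sqrt{R_\nu}+(\sqrt2+1)\xi$. In both tasks, Eq.~(\ref{netrisk}) gives $R^*\le\epsilon^2$ provided that $\xi\le\epsilon/10$.

Take $\eta=(\epsilon/(d_SdT))^{c_1}$ with $c_1\ge1$. Then
\[
L=O(d_Sd^2T^2\ell^3),\qquad K=O(c_1d_S^2d^3\ell/\epsilon^2).
\]
Since $d_SdT/\epsilon\ge4$, a large enough absolute constant $c_1$ ensures $\xi\le\epsilon/10$. The time is at most $KL$, as claimed.

Finally, consider a mixed initial state in the single-run task, and write it as a mixture of pure states $\psi_j$. Then $\rho(x)$ is the mixture of the conditional states $\psi_j(x)$, with the posterior probabilities of $j$ as weights. By (B2), $\Delta_T^2$ is convex in the state of the target. The risk is therefore at most the average of the risks for the $\psi_j$. \hfill$\blacksquare$

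\section{A lower bound for all protocols}\label{sec:lower}

\begin{Theorem}\label{thm:lower}
Let $d\ge2$, $T\ge120d$ and $\epsilon\le1/20$. For either task, every protocol with risk at most $\epsilon^2$ for all models has time at least $10^{-5}(d-1)T^2/\epsilon^2$. This remains true if resets are also allowed in the single-run task.
\end{Theorem}

We use two levels of $S$, with Pauli operators $X$ and $Z$. The environment has a ladder of levels $\ket0,\dots,\ket{d-2}$ and one hidden level $\ket*$. Put $\Pi=\ket*\bra*$ and $c=\sum_{k=1}^{d-2}\ket{k-1}\bra k$. For a ladder level $j$, define
\begin{align*}
H_0&=\tfrac14\big(\ket1\bra0\otimes c+\ket0\bra1\otimes c^\dagger\big),\\
V_j&=Z\otimes\big(\ket*\bra j+\ket j\bra*\big),\\
H_{j,\omega}&=H_0+\omega\Pi+gV_j .
\end{align*}
For $|\omega|\le1/4$ and $0<g\le1/2$, these Hamiltonians have norm at most one. The initial state is $\ket0\ket0$. For $d=2$ we have $H_0=0$, and $H_{0,\omega}$ is the example (\ref{example}).

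We purify a protocol of time at most $N$ as follows. All records are kept coherently. A reset is a controlled swap of $SE$ with a spare copy in the initial state. Stopping is a similar swap, which stores the final state of $SE$ in an idle register. The protocol then consists of waiting periods of total length $N$, separated by unitaries that do not depend on the Hamiltonian. Let $\phi_0$ and $\phi_{j,\omega}$ be the resulting vectors under $H_0$ and $H_{j,\omega}$. In $\phi_0$, no copy of $E$ ever has a component along $\ket*$.

The first lemma uses the fact that a Lorentzian average over a frequency acts as damping, which is familiar from disordered systems \cite{Lloyd69}.

\begin{Lemma}\label{lem:hidden}
For every protocol of time at most $N$, there are $j$ and $\omega\in[-1/4,1/4]$ such that the final vectors satisfy
\[
\|\phi_{j,\omega}-\phi_0\|^2\le\frac{14g^2N}{d-1}.
\]
\end{Lemma}

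{\bf (Proof)}
At all times $\sum_j\|V_j\phi_0(\tau)\|^2\le1$. We can therefore choose $j$ with
\[
I_1:=\int_0^N\|V_j\phi_0(\tau)\|^2d\tau\le\frac N{d-1}.
\]
The final vector $\phi_{j,\omega}$ is an entire function of $\omega$. For $\mathrm{Im}\,\omega\le0$ the evolution is contractive, so the norm of this vector is at most one. Hence $w(\omega)=1-\mathrm{Re}\langle\phi_0|\phi_{j,\omega}\rangle$ is harmonic, with values in $[0,2]$ on the closed lower half-plane. Poisson's formula gives
\begin{equation}\label{poisson}
w(-i)=\int_{-\infty}^\infty\frac{w(\omega)\,d\omega}{\pi(1+\omega^2)}\ge\frac17\min_{|\omega|\le1/4}w(\omega),
\end{equation}
because $(2/\pi)\arctan(1/4)>1/7$.

Let $\phi(\tau)$ be the vector for $\omega=-i$, and put $I_2=\int_0^N\|\Pi\phi(\tau)\|^2d\tau$. Here $\Pi$ and $V_j$ act on the copy that is evolving. The intervening unitaries change neither $\|\phi\|$ nor $\langle\phi_0|\phi\rangle$. Since $\Pi\phi_0=0$ and $\Pi V_j\phi_0=V_j\phi_0$, during the waiting periods we have
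\[
\frac d{d\tau}\|\phi\|^2=-2\|\Pi\phi\|^2,\qquad
\frac d{d\tau}\langle\phi_0|\phi\rangle=-ig\,\langle V_j\phi_0|\Pi\phi\rangle .
\]
The first equation gives $w(-i)\ge1-\sqrt{1-2I_2}\ge I_2$. The second gives $w(-i)\le g\sqrt{I_1I_2}$. Together they imply $w(-i)\le g^2I_1$. For real $\omega$ we have $\|\phi_{j,\omega}-\phi_0\|^2=2w(\omega)$, so Eq.~(\ref{poisson}) proves the lemma. \hfill$\blacksquare$

\medskip
The second lemma shows that the hidden level is visible to an experiment that knows $j$ and $\omega$. This is so wherever on the ladder the protocol has left the environment.

\begin{Lemma}\label{lem:witness}
Let $T\ge120d$, $0<g\le1/T$ and $\alpha=\sin(gT/2)$. For each $j$ and $|\omega|\le1/4$, there is an experiment of duration $T$ with an outcome whose probability $\beta(M)^2$ satisfies
\begin{align*}
\beta(\rho,H_0)&\le\alpha/8&&\text{for all }\rho,\\
\beta(\rho,H_{j,\omega})&\ge5\alpha/8&&\text{whenever }\Tr(\Pi\rho)\le1/4 .
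\end{align*}
\end{Lemma}

{\bf (Proof)}
First suppose that the term $gV_j$ is absent. Preparing $S$ in $\ket0$ and waiting for a time $2\pi$ lowers the ladder by one level, or leaves it at level $0$. Preparing $S$ in $\ket1$ instead raises it by one level, unless it is at the top. So $d-2$ lowering steps followed by $j$ raising steps carry every ladder state to $\ket j$. They take a time at most $4\pi d\le T/2$.

Restoring $gV_j$ changes the purified state by at most $4\pi dg<0.11$. If $\Tr(\Pi\rho)\le1/4$, the component with $E$ in $\ket j$ therefore has norm at least $\sqrt3/2-0.11>3/4$.

Next, prepare $S$ in $\ket0$ and apply rapid pulses for a time $T/2$. Alternating conjugation by $I$ and $Z$ cancels $H_0$ and preserves the other terms. Conjugation by the Hadamard gate turns $Z$ into $X$, and small phase gates add the term $-\omega\ket1\bra1$ on $S$. By the Trotter formula, the evolution under $H_{j,\omega}$ converges to the one generated by
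\[
\omega\,I\otimes\Pi-\omega\ket1\bra1\otimes I+g\,X\otimes\big(\ket*\bra j+\ket j\bra*\big).
\]
Under $H_0$, only the second term remains. Choose a finite pulse sequence whose error is at most $\alpha/8$ in both cases. Then measure whether $S$ is in $\ket1$, and keep the result until time $T$.

In the limiting evolution under $H_0$, this outcome never occurs. Under $H_{j,\omega}$, the states $\ket0\ket j$ and $\ket1\ket*$ span an invariant subspace and are exactly resonant, so the transition amplitude has modulus $\alpha$. Hence $\beta\ge3\alpha/4-\alpha/8$. \hfill$\blacksquare$

\medskip
{\bf (Proof of Theorem \ref{thm:lower})}
For a protocol of time at most $N$, take
\[
g^2=\min\Big\{\frac1{T^2},\frac{d-1}{224N}\Big\}.
\]
Lemma \ref{lem:hidden} gives $j$ and $\omega$ with $\|\phi_{j,\omega}-\phi_0\|\le1/4$. Take the experiment of Lemma \ref{lem:witness} for these values. By (B2) and (B3), $|\beta(M)-\beta(M')|\le\Delta_T(M,M')$ for all models.

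Let $\mathcal G$ be the event $\beta(\hat M)\ge3\alpha/8$. Under $H_0$, the error is at least $\alpha/4$ on $\mathcal G$. Under $H_{j,\omega}$, it is at least $\alpha/4$ outside $\mathcal G$, unless the state $\rho$ of the target has $\Tr(\Pi\rho)>1/4$.

This exception cannot occur in the reset task. In the single-run task, $\Ex\,\Tr(\Pi\rho(x))\le\|\phi_{j,\omega}-\phi_0\|^2\le1/16$, so it has probability at most $1/4$. The probabilities of $\mathcal G$ under the two Hamiltonians also differ by at most $1/4$. The two probabilities of an error of at least $\alpha/4$ therefore sum to at least $1/2$. One of the two risks is then at least
\[
\frac{\alpha^2}{64}\ge\frac{g^2T^2}{320}=\frac1{320}\min\Big\{1,\frac{(d-1)T^2}{224N}\Big\}.
\]
Since $\epsilon^2<1/320$, risk at most $\epsilon^2$ requires $N\ge(d-1)T^2/(71680\,\epsilon^2)$. \hfill$\blacksquare$

\medskip
Lemma \ref{lem:hidden} also settles a detection problem of independent interest.

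\begin{Corollary}
Consider the Hamiltonian (\ref{example}), with $E$ initially in $\ket0$ and $\omega\in[-1/4,1/4]$ unknown. Any protocol that distinguishes coupling $0$ from coupling $g$, with error probability at most $1/3$ for every $\omega$, has time at least $1/(126g^2)$.
\end{Corollary}

{\bf (Proof)}
For every $\omega$, the two distributions of records must have total variation distance at least $1/3$. Lemma \ref{lem:hidden} with $d=2$ then gives $14g^2N\ge1/9$. \hfill$\blacksquare$

\medskip
The same proof works for any fixed frequency interval, with a different constant. The corollary should be compared with the time $g^{-3/2}$ for a classical field \cite{Allen}. A classical field depends on its frequency through both $e^{i\omega\tau}$ and $e^{-i\omega\tau}$. The hidden qubit depends on it only through $e^{-i\omega\tau}$, where $\tau\ge0$ is the time spent in the hidden level. This is what makes the continuation to $\omega=-i$ bounded.

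\section{Conclusion}\label{sec:conclusion}

A closed finite environment can be identified through a probe in one uninterrupted run, well enough to predict and optimise all later experiments of a given duration. At fixed dimension the time required is $T^2/\epsilon^2$, up to logarithms. Neither resets nor coherent processing of the probe data improves this rate.

The two sides of Eq.~(\ref{mainbound}) differ in their dependence on the dimensions and by logarithms, and we have not closed this gap. We have counted evolution time only. The protocol searches an exponentially large set of candidates and measures the ancillas of a block jointly, and we claim no efficient implementation of either step. Finally, the upper bound also holds for errors in trace distance, but we have shown the exponent of $\epsilon$ to be optimal only for the Bures distance.

\begin{thebibliography}{99}
\bibitem{LLS} S. Lloyd, A. J. Landahl and J.-J. E. Slotine, Phys. Rev. A {\bf 69}, 012305 (2004).
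\bibitem{OMTK} M. Owari, K. Maruyama, T. Takui and G. Kato, \emph{Probing untouchable environment as a resource for quantum computing}, arXiv:1301.2152.
\bibitem{KOM} G. Kato, M. Owari and K. Maruyama, \emph{Algebra and Hilbert space structures induced by quantum probes}, Ann. Phys. {\bf 412}, 168046 (2020).
\bibitem{SC} A. Sone and P. Cappellaro, \emph{Hamiltonian identifiability assisted by single-probe measurement}, arXiv:1609.09446.
\bibitem{CCH} S. Chen, J. Cotler and H.-Y. Huang, \emph{Quantum probe tomography}, arXiv:2510.08499.
\bibitem{Liu} S. Liu, Z. Xu, A. V. Gorshkov, X. Wu, Y.-X. Wang and Z.-Y. Wei, \emph{Learning many-body Hamiltonians using a local probe}, arXiv:2610.02157.
\bibitem{RZ} T. Ryb\'ar and M. Ziman, \emph{Process estimation in presence of time-invariant memory effects}, arXiv:1409.4268.
\bibitem{Fanizza} M. Fanizza, N. Galke, J. Lumbreras, C. Rouz\'e and A. Winter, \emph{Learning finitely correlated states: stability of the spectral reconstruction}, arXiv:2312.07516.
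\bibitem{Lumbreras} J. Lumbreras, R. C. Huang, Y. Hu, M. Fanizza and M. Gu, \emph{Reinforcement learning for quantum processes with memory}, arXiv:2603.25138.
\bibitem{Wang} Y. Wang, \emph{Sequential capacity of quantum processes with finite memory}, arXiv:2610.02068.
\bibitem{HKOT} J. Haah, R. Kothari, R. O'Donnell and E. Tang, \emph{Query-optimal estimation of unitary channels in diamond distance}, Proc. FOCS (2023).
\bibitem{Allen} R. R. Allen, F. Machado, I. L. Chuang, H.-Y. Huang and S. Choi, \emph{Quantum computing enhanced sensing}, arXiv:2501.07625.
\bibitem{RS} O. Regev and L. Schiff, \emph{Impossibility of a quantum speed-up with a faulty oracle}, Proc. ICALP (2008).
\bibitem{TW} E. Tang and J. Wright, \emph{Amplitude amplification and estimation require inverses}, arXiv:2507.23787.
\bibitem{ELZ} F. Escudero Guti\'errez, J. Lee and S. Zur, \emph{Hamiltonian locality testing and certification do not achieve the Heisenberg limit}, arXiv:2610.03205.
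\bibitem{ACCGL} R. R. Allen, M. C. Caro, Y. Chen, T. Gur and A. Lowe, \emph{The power of time reversal in Hamiltonian property testing}, arXiv:2610.04996.
\bibitem{Watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, 2018), Chap. 3.
\bibitem{FC} C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. {\bf 3}, 345 (1995).
\bibitem{GRS} G. Gutoski, A. Rosmanis and J. Sikora, Quantum {\bf 2}, 89 (2018).
\bibitem{APS} Y. Abbasi-Yadkori, D. P\'al and C. Szepesv\'ari, \emph{Improved algorithms for linear stochastic bandits}, Proc. NIPS (2011).
\bibitem{GK} M. Gu\c{t}\u{a} and J. Kiukas, Commun. Math. Phys. {\bf 335}, 1397 (2015).
\bibitem{FO} S. T. Flammia and R. O'Donnell, \emph{Quantum chi-squared tomography and mutual information testing}, arXiv:2305.18519.
\bibitem{Sen} P. Sen, \emph{Random measurement bases, quantum state distinction and applications to the hidden subgroup problem}, Proc. CCC (2006).
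\bibitem{AE} A. Ambainis and J. Emerson, \emph{Quantum $t$-designs: $t$-wise independence in the quantum world}, Proc. CCC (2007).
\bibitem{YB} Y. Yang and A. Barron, Ann. Statist. {\bf 27}, 1564 (1999).
\bibitem{Lloyd69} P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).
\end{thebibliography}

\end{document}
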